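\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[$K$-theory of truncated polynomial algebras]{On the algebraic $K$-theory of truncated polynomial algebras in several variables, without cyclic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sma}{\wedge}
\newcommand{\TC}{\mathrm{TC}}
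\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Angeltveit, Gerhardt, Hill and Lindenstrauss on the $K$-theory of $k[x_1,\ldots,x_n]/(x_1^{a_1},\ldots,x_n^{a_n})$. For a perfect field $k$ of characteristic $p$ we obtain their spectral sequence for all exponents, and the $K$-groups when the exponents are prime to $p$. For $k=\bZ$ we obtain the ranks.

The main step compares the cyclic bar construction with representation spheres by means of a space of pairs of complex polynomials. This space has two projections, both with acyclic fibers. No cyclic polytopes, Hochschild homology calculations or genuine equivariant spectra are needed.
\end{abstract}

\maketitle

\section{Introduction}

In 1997 Hesselholt and Madsen \cite{HM97b} showed that, for a perfect field $k$ of characteristic $p>0$, the groups $K_*(k[x]/(x^a),(x))$ vanish in even degrees and are quotients of big Witt vectors in odd degrees:
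\[
K_{2q-1}(k[x]/(x^a),(x))\cong \bW_{aq}(k)/V_a\bW_q(k).
\]
Angeltveit, Gerhardt, Hill and Lindenstrauss \cite{AGHL} generalized this to
\[
A=k[x_1,\ldots,x_n]/(x_1^{a_1},\ldots,x_n^{a_n}).
\]
The purpose of this paper is to give a simpler proof of their results.

Write $[n]=\{1,\ldots,n\}$ and $\bN=\{1,2,\ldots\}$. The multi-relative $K$-theory $\widetilde K(A)$ is the total homotopy fiber of the cube $I\mapsto K(A/(x_i: i\in I))$, where $I\subset[n]$. For $\vs=(s_1,\ldots,s_n)\in\bN^n$ put
\[
d_I(\vs)=\sum_{i\in I}\left\lfloor\frac{s_i-1}{a_i}\right\rfloor+\sum_{i\notin I}(s_i-1),
\qquad
S_q(I)=\{\vs\in\bN^n : d_I(\vs)<q\}.
\]
The answers are expressed through the Witt vectors $\bW_{S_q(I)}(k)$ and their Verschiebung maps $V^i_{a_i}$, which we recall in \S\ref{s:witt}. Let $E$ be the exterior algebra over $\bZ$ on $n-1$ generators of degree one.

\begin{theorem}\label{t:ss}
Let $k$ be a perfect field of characteristic $p>0$, and put
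\[
\widehat E_1^{s,2q-1}=\bigoplus_{|I|=s}\bW_{S_q(I)}(k),\qquad \widehat E_1^{s,2q}=0.
\]
There is a spectral sequence with $E_1^{s,*}\cong\widehat E_1^{s,*}\otimes E$ which has no differentials after the $E_n$-page and converges to $\widetilde K_{t+n-s}(A)$. If $k$ is finite and $q\geq1$, then
\[
|\widehat E_1^{s,2q-1}|=\prod_{|I|=s}|k|^{\binom{n+q-1}{n}\prod_{i\in I}a_i}.
\]
\end{theorem}

The spectral sequence is that of an $n$-cube of spectra, so $d_1$ has one component for each edge of the cube.

\begin{theorem}\label{t:tame}
Assume in addition that no $a_i$ is divisible by $p$. Then each of these components of $d_1$ is split injective, and $\widetilde K_*(A)\cong\widehat K_*(A)\otimes E$, where $\widehat K_{2q}(A)=0$ and
\[
\widehat K_{2q-1}(A)=\bW_{S_q([n])}(k)\Big/\sum_{i=1}^n V^i_{a_i}\bW_{S_q([n]\setminus\{i\})}(k).
\]
If $k$ is finite and $q\geq 1$, this group has order $|k|^{\binom{n+q-1}{n}\prod_{i=1}^n(a_i-1)}$.
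\end{theorem}

\begin{theorem}\label{t:Z}
For $k=\bZ$, the graded vector space $\widetilde K_*(A)\otimes\bQ$ has Poincar\'e series
\[
\sum_{j\geq1}t^{2j-1}(1+t)^{n-1}\binom{n+j-2}{n-1}\prod_{i=1}^n(a_i-1).
\]
\end{theorem}

\begin{remark}
These are the three theorems in the introduction of \cite{AGHL}, with two misprints corrected. The abutment is printed there as $\widetilde K_{t-s}(A)$, but the case $n=1$ shows that the shift by $n$ is needed. The order of the direct sum is printed as a sum instead of a product. We have also spelled out two phrases. Collapse at $E_n$ must allow for $d_n$, which is nonzero when $n=1$. Split injectivity must refer to the edges, because $d_1d_1=0$.
\end{remark}

The proof in \cite{AGHL} rests on two substantial results. The first is the equivariant homotopy type of the cyclic bar construction of the pointed monoid $\{0,1,x,\ldots,x^{a-1}\}$ \cite[Theorem B]{HM97b}. Its proof uses the facets of regular cyclic polytopes and the Hochschild homology of $\bZ[x]/(x^a)$. The second is the calculation of the genuine fixed points of $\THH(k)\sma S^\lambda$ \cite[Proposition 9.1]{HM97a}.

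In one variable there are two later proofs. Speirs \cite{Sp} avoids the polytopes by using the Nikolaus--Scholze formula for $\TC$. He starts from the Hochschild homology and its Connes operator, and works inductively through Tate spectral sequences. Sulyma \cite{Su}, extending an example of Mathew, uses the motivic filtration of \cite{BMS} and a divided power de Rham complex. These arguments compute groups, and do not supply the cofiber sequence of cyclotomic spectra from which the cube is built. In several variables, Moselle \cite{Mos} has computed the groups for finite $k$ and $a_1=\cdots=a_n=p$ by viewing $A$ as a group ring.

Our contribution is a direct proof of that cofiber sequence, Proposition~\ref{p:cofiber}. We consider pairs $(f,g)$ of complex polynomials, where the inverse roots of $f$ lie on the unit circle and those of $g$ lie in the unit disc, and we collapse the pairs in which $g$ vanishes at an $a$-fold root of $f$. Forgetting $g$ gives the cyclic bar construction. Forgetting all of $f$ but its leading coefficient gives a representation sphere smashed with a circle. The fibers of both maps are understood by dividing out linear factors, so the homology of the cyclic bar construction is never computed. Both maps visibly commute with the substitution $z\mapsto z^p$, which is the cyclotomic structure. What remains is one calculation of $\TC$, Proposition~\ref{p:ray}, which involves no spectral sequence and does not depend on the exponents.

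The other ideas are borrowed. The cube, the Witt vectors on $\bN^n$ and the change of coordinates on the torus come from \cite{AGHL}. Lemma~\ref{l:morton} is due to Morton \cite{Mor}. For related nonequivariant calculations on polynomials with multiple roots on a circle, see Vassiliev \cite{Va}. In Proposition~\ref{p:ray}, the treatment of $\varphi$ and of $\can-\varphi$ follows Speirs (see also \cite{Su}), and the Euler class is used as in \cite[\S IV.4]{NS} and \cite[\S3]{Ri}. From trace methods we quote only the general theorems and the calculation for the field $k$ stated in \S\ref{s:cyclotomic}, together with Goodwillie's theorem for $k=\bZ$.

\subsection{Organization}
Sections \ref{s:witt} and \ref{s:cyclotomic} collect what we need about Witt vectors and cyclotomic spectra. The new argument is in \S\ref{s:K}, where we construct the cube. Theorems \ref{t:ss} and \ref{t:tame} are proved in \S\ref{s:fields}, and Theorem~\ref{t:Z} in \S\ref{s:Z}.

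\section{Witt vectors}\label{s:witt}

Let $S\subset\bN^n$ be a finite truncation set, meaning that $d\vs\in S$ implies $\vs\in S$ for $d\in\bN$. It meets each ray $\bN\vs$ with $\gcd(\vs)=1$ in an ordinary truncation set, and $\bW_S(R)$ is the product of the corresponding big Witt rings. Its elements are thus the families $x\in R^S$, with ghost components
\[
w_{\vs}(x)=\sum_{d\vu=\vs}\gcd(\vu)\,x_{\vu}^d .
\]
Call $\vs$ \emph{$p$-primitive} if $p\nmid\gcd(\vs)$. For a $\bZ_{(p)}$-algebra $R$, the usual $p$-typical decomposition \cite[Proposition 1.10]{He}, applied on each ray, is a natural isomorphism
\begin{equation}\label{e:ptypical}
\bW_{S_q(I)}(R)\cong\prod_{\vs\ p\text{-primitive}}W_{h_q(I,\vs)}(R),
\qquad h_q(I,\vs)=\#\{j\geq0: d_I(p^j\vs)<q\}.
\end{equation}
Here $W_h$ denotes $p$-typical Witt vectors of length $h$, and the factor indexed by $\vs$ has ghost components $w_{\vs},w_{p\vs},\ldots$.

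Fix $i\in I$, and let $\vs'$ be $\vs$ with its $i$th entry multiplied by $a_i$. Then $d_I(\vs')=d_{I\setminus\{i\}}(\vs)$. The Verschiebung
\[
V^i_{a_i}\colon\bW_{S_q(I\setminus\{i\})}(R)\to\bW_{S_q(I)}(R)
\]
moves the coordinate $x_{\vs}$ to position $\vs'$ and fills the other positions with zeros.

\begin{lemma}\label{l:V}
If $p\nmid a_i$, the image of $V^i_{a_i}$ is the product of the factors in \eqref{e:ptypical} with $a_i\mid s_i$.
\end{lemma}

\begin{proof}
From the definitions, $w_{\vs'}(V^i_{a_i}x)=e\,w_{\vs}(x)$ with $e=\gcd(\vs')/\gcd(\vs)$, and the other ghost components of $V^i_{a_i}x$ vanish. The integer $e$ divides $a_i$ and is unchanged when $\vs$ is multiplied by $p$. Hence $V^i_{a_i}$ carries the factor $\vs$ to the factor $\vs'$, which has the same length, by multiplication by the unit $e$. Indeed, this holds for torsion-free $R$ because the ghost map is injective, and then for all $R$ by naturality.
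\end{proof}

\begin{lemma}\label{l:count}
For $q\geq1$ the set $S_q(I)$ has $\binom{n+q-1}{n}\prod_{i\in I}a_i$ elements. Among the vectors $\vs$ with $a_i\nmid s_i$ for all $i$, exactly $\binom{n+q-1}{n}\prod_i(a_i-1)$ lie in $S_q([n])$, and exactly $\binom{n+q-2}{n-1}\prod_i(a_i-1)$ have $d_{[n]}(\vs)=q-1$.
\end{lemma}

\begin{proof}
The function $\lfloor(s-1)/a\rfloor$ takes each nonnegative value at $a$ positive integers $s$, one of which is a multiple of $a$. The two binomial coefficients count the $n$-tuples of nonnegative integers with sum at most $q-1$ and with sum $q-1$.
\end{proof}

\section{Cyclotomic spectra}\label{s:cyclotomic}

Let $k$ be a perfect field of characteristic $p$, and let $T=\THH(k)$. We work with spectra with $S^1$-action, as in \cite{NS}, and identify $S^1/C_p$ with $S^1$ by the $p$th power map. We write $\bC(m)$ for $\bC$ with $\tau\in S^1$ acting by $\tau^m$, and $S^1(m)$ for its unit circle. All based spaces below are homeomorphic to CW complexes.

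\begin{defn}
A \emph{$p$-cyclotomic space} is a based $S^1$-space $Y$ with a based map $\psi\colon Y\to Y$ such that $\psi(\tau^py)=\tau\psi(y)$ for all $\tau\in S^1$. Maps are required to commute strictly with the action and with $\psi$.
\end{defn}

Wedges, smash products and mapping cones of $p$-cyclotomic spaces are again $p$-cyclotomic. The map $\psi$ lands in $Y^{C_p}$, and it gives $T\sma Y$ an $S^1$-equivariant Frobenius
\begin{equation}\label{e:frob}
\varphi\colon T\sma Y\xrightarrow{\varphi_T\sma1}T^{tC_p}\sma Y\longrightarrow(T\sma Y)^{tC_p}\xrightarrow{\ \psi\ }(T\sma Y)^{tC_p},
\end{equation}
where $\varphi_T$ is the Frobenius of $T$, and in the third term $C_p$ acts trivially on $Y$. We use four standard results.

\begin{enumerate}
\item[(A)] The fiber of the cyclotomic trace $K(R)\to\TC(R)$ is unchanged when $R$ is divided by a nilpotent ideal \cite[Theorem 7.0.0.2]{DGM}.

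\item[(B)] For a pointed monoid $\Pi$, the cyclic bar construction $B^{cy}(\Pi)$ is a $p$-cyclotomic space, with $\psi$ given by $p$-fold repetition of cyclic words. There is a natural equivalence of cyclotomic spectra $\THH(k(\Pi))\simeq T\sma B^{cy}(\Pi)$. See \cite[Theorem 7.1]{HM97a}, or \cite[\S4]{Sp} for this form.

\item[(C)] There is a natural fiber sequence
\[
\TC(T\sma Y)\longrightarrow(T\sma Y)^{hS^1}\xrightarrow{\can-\varphi}(T\sma Y)^{tS^1},
\]
where $\varphi$ is obtained from \eqref{e:frob} by applying $(-)^{hS^1}$ and using the equivalence $((T\sma Y)^{tC_p})^{hS^1}\simeq(T\sma Y)^{tS^1}$ \cite[Corollary 1.5 and Lemma II.4.2]{NS}. No completion and no other primes appear, since the underlying spectrum of $T\sma Y$ is a connective $\bF_p$-module.

\item[(D)] There is an $S^1$-equivariant map of $E_\infty$-rings $H\bZ\to T$, with trivial action on $H\bZ$. Let $c\in\pi_{-2}T^{hS^1}$ be the image of the Euler class of $\bC(1)$ in $H^2(BS^1;\bZ)$. Then
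\[
\pi_*T^{hS^1}=W(k)[\sigma,c]/(\sigma c-p),\qquad \pi_*T^{tS^1}=W(k)[c^{\pm1}],
\]
with $|\sigma|=2$, and $\can$ inverts $c$. The map $\varphi_T\colon T\to T^{tC_p}$ is an isomorphism on $\pi_i$ for $i\geq-1$. These are forms of B\"okstedt periodicity; see \cite[\S IV.4]{NS} and \cite[Propositions 6.2 and 6.3]{BMS}.
\end{enumerate}

By (C), the functor $\TC(T\sma-)$ preserves cofiber sequences, and it takes maps inducing isomorphisms on $\bZ_{(p)}$-homology to equivalences.

In all the infinite wedges below, only finitely many summands have reduced homology below any given degree. After smashing with $T$, such a wedge is also a product. This product is preserved by $(-)^{hS^1}$, by $(-)_{hS^1}$ (which preserves wedges and connectivity), and hence by $(-)^{tS^1}$. It is preserved by $\TC$ if $\psi$ preserves the summands.

\section{Algebraic $K$-theory and spaces of polynomials}\label{s:K}

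\subsection{Roots on the circle and in the disc}
For $m\geq1$ and $d\geq0$, define compact subspaces of $\bC[z]$ by
\[
Z(m)=\Big\{\prod_{j=1}^m(1-w_jz):|w_j|=1\Big\},\qquad
P(d)=\Big\{\prod_{j=1}^d(1-w_jz):|w_j|\leq1\Big\}.
\]
These are symmetric powers of the circle and of the closed disc. On polynomials we always use the operations
\begin{equation}\label{e:ops}
(\tau f)(z)=f(\tau z),\qquad(\psi f)(z)=f(z^p).
\end{equation}
The first rotates the $w_j$, and the second replaces each $w_j$ by its $p$th roots.

Let $Z_a(m)\subset Z(m)$ consist of the polynomials with a root of multiplicity at least $a$, and put
\[
B_a=\bigvee_{m\geq1}Z(m)/Z_a(m).
\]
As usual, collapsing the empty set adds a base point. For the pointed monoid $\Pi_a=\{0,1,x,\ldots,x^{a-1}\}$ with $x^a=0$, we have
\begin{equation}\label{e:bar}
B^{cy}(\Pi_a)=S^0\vee B_a
\end{equation}
as $p$-cyclotomic spaces. Indeed, the cyclic bar construction of $\{1,x,x^2,\ldots\}$ is, degreewise, the free commutative monoid on the standard cyclic model of the circle. Its realization is therefore the space of finite multisets in $S^1$, with the rotation action. Repeating a word $p$ times pulls a multiset back along the $p$-fold cover. Setting $x^a=0$ collapses the multisets with a point of multiplicity at least $a$.

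The space $P(d)$ is contractible, by the homotopy $g(rz)$ with $0\leq r\leq1$. Let $\partial P(d)\subset P(d)$ consist of the polynomials with a root on $S^1$. Its complement is the $d$th symmetric power of the open disc. Identifying the open disc radially with $\bC$ and then taking coefficients, we get an equivariant homeomorphism
\begin{equation}\label{e:sphere}
P(d)/\partial P(d)\cong S^{\bC(1)\oplus\cdots\oplus\bC(d)}.
\end{equation}

Let $\ell\colon Z(m)\to S^1(m)$ be the leading coefficient. It is equivariant, and $\ell(\psi f)=\ell(f)$.

\begin{lemma}[Morton]\label{l:morton}
The fibers of $\ell$ are contractible.
\end{lemma}

\begin{proof}
Fix $u=(-1)^me^{2\pi ib}$ with $b$ real. Given $f\in\ell^{-1}(u)$, list all real $\theta$ such that $1-e^{2\pi i\theta}z$ divides $f$, in nondecreasing order and with multiplicity. Any $m$ consecutive terms have sum congruent to $b$ modulo $1$, and moving this window one step to the right adds $1$ to the sum. So exactly one window has sum $b$. Thus the nonempty compact convex set
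\[
\{\theta_1\leq\cdots\leq\theta_m\leq\theta_1+1,\ \ \theta_1+\cdots+\theta_m=b\}
\]
maps bijectively, and hence homeomorphically, onto $\ell^{-1}(u)$.
\end{proof}

\subsection{The cofiber sequence}
Given $a$ and $m$, let $d=\lfloor(m-1)/a\rfloor$ be the largest integer with $ad<m$. Define
\begin{align*}
\Gamma&=\{(f,g)\in Z(m)\times P(d): (1-wz)^a\mid f\text{ and }(1-wz)\mid g\text{ for some }w\in S^1\},\\
Y_a(m)&=(Z(m)\times P(d))/\Gamma,\\
X_a(m)&=S^1(m)_+\sma P(d)/\partial P(d).
\end{align*}
Let $Y_a$ and $X_a$ be the wedges over all $m\geq1$. The bound on the degree of $g$ says that $a\deg g<m$, and this is equivalent to $a\deg\psi g<pm$. So \eqref{e:ops} makes $Y_a$ and $X_a$ into $p$-cyclotomic spaces, where $\psi\colon S^1(m)\to S^1(pm)$ is the identity of the circle. Since the $C_p$-invariant polynomials are the polynomials in $z^p$, we also see that
\begin{equation}\label{e:fixed}
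\psi\colon X_a(m)\to X_a(pm)^{C_p}\quad\text{is a homeomorphism.}
\end{equation}

The pairs $(1,m)$ and $(a,am)$ have the same value of $d$. Hence there are maps of $p$-cyclotomic spaces
\begin{align*}
v&\colon Y_1\to Y_a,& (f,g)&\mapsto(f^a,g),&
\alpha&\colon Y_a\to X_a,&(f,g)&\mapsto(\ell(f),g),\\
v&\colon X_1\to X_a,& (u,g)&\mapsto(u^a,g),&
\beta&\colon Y_a\to B_a,&(f,g)&\mapsto f.
\end{align*}
The maps $v$ send the summand $m$ to the summand $am$. We have $\alpha v=v\alpha$, and $\beta v$ is constant. The next result is the stable form of \cite[Theorem B]{HM97b}.

\begin{proposition}\label{p:cofiber}
The induced maps of $p$-cyclotomic spaces
\[
\operatorname{Cone}(X_1\xrightarrow{v}X_a)\xleftarrow{\ \alpha\ }\operatorname{Cone}(Y_1\xrightarrow{v}Y_a)\xrightarrow{\ \beta\ }B_a
\]
are isomorphisms on integral homology.
\end{proposition}

\begin{proof}
Before collapsing, all the spaces, subspaces and fibers below are compact semialgebraic sets. So they can be triangulated, with any finite family of the subspaces as subcomplexes \cite[Theorem 9.2.1]{BCR}. We use two facts about compact polyhedra, where \emph{acyclic} means having the homology of a point. A map whose fibers are acyclic polyhedra is a homology isomorphism, by the Vietoris--Begle theorem \cite[Theorem 6.9.15]{Spa}. A union of subcomplexes $F_w$, indexed by a finite nonempty set, is acyclic if every intersection of one or more of them is acyclic, by the Mayer--Vietoris sequence.

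\emph{Forgetting $f$.} On the summand $m$, the map $\alpha\colon Y_a\to X_a$ comes from the map of pairs
\[
\ell\times1\colon\big(Z(m)\times P(d),\ \Gamma\big)\longrightarrow\big(S^1\times P(d),\ S^1\times\partial P(d)\big).
\]
On total spaces the fibers are contractible by Lemma~\ref{l:morton}. The fiber of $\Gamma$ over $(u,g)\in S^1\times\partial P(d)$ is the union of the sets
\[
F_w=\{f\in Z(m):\ell(f)=u,\ (1-wz)^a\mid f\},
\]
where $w\in S^1$ satisfies $(1-wz)\mid g$. There are between $1$ and $d$ such $w$. Dividing by the factors $(1-wz)^a$ identifies an intersection of $j$ of these sets with a fiber of $\ell$ on $Z(m-aj)$. As $m-aj\geq m-ad\geq1$, this is contractible. So the fiber of $\Gamma$ is acyclic, and $\alpha\colon Y_a\to X_a$ is a homology isomorphism. This includes the case $a=1$, so the map of cones is one too.

\emph{Forgetting $g$.} Let $Q\subset Z_a(m)$ be the set of $a$th powers of elements of $Z(m/a)$, empty if $a\nmid m$. The map $f\mapsto f^a$ is injective, and $(1-wz)^a\mid f^a$ if and only if $(1-wz)\mid f$. So $v$ embeds $Y_1$ as a subcomplex of $Y_a$, meeting $Y_a(m)$ in the base point and the image of $Q\times P(d)$. It therefore suffices to show that the projection
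\[
\big(Z(m)\times P(d),\ \Gamma\cup(Q\times P(d))\big)\longrightarrow\big(Z(m),\ Z_a(m)\big)
\]
is a homology isomorphism. On total spaces the fibers are $P(d)$, and so are the fibers of the subspace over points of $Q$. Over $f\in Z_a(m)\setminus Q$, the fiber of the subspace is the union of the sets
\[
G_w=\{g\in P(d):(1-wz)\mid g\},
\]
where $(1-wz)^a\mid f$. If there are $r$ such $w$, then $r\geq1$, and $ar<m$ because $f\notin Q$. Hence $r\leq d$. Dividing by the factors $1-wz$ identifies an intersection of $j$ of these sets with the contractible space $P(d-j)$. So this fiber is acyclic as well.
\end{proof}

\subsection{The cube}
Smashing together the maps $v\colon X_1\to X_{a_i}$ gives an $n$-cube $\cX$ of $p$-cyclotomic spaces. Its vertices are
\[
\cX_I=\bigvee_{\vs\in\bN^n}\cX_I(\vs),\qquad
\cX_I(\vs)=\bigwedge_{i\in I}X_{a_i}(s_i)\sma\bigwedge_{i\notin I}X_1(s_i).
\]

\begin{cor}\label{c:cube}
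The spectrum $\widetilde K(A)$ is the total homotopy cofiber of the cube $\TC(T\sma\cX)$.
\end{cor}

\begin{proof}
We have $A=k(\Pi_{a_1}\sma\cdots\sma\Pi_{a_n})$, and $B^{cy}$ preserves smash products. So (B) and \eqref{e:bar} give $\THH(A)\simeq T\sma\bigwedge_i(S^0\vee B_{a_i})$, where setting $x_i=0$ collapses $B_{a_i}$. Taking total fibers and using (A), we find that $\widetilde K(A)\simeq\TC(T\sma\bigwedge_iB_{a_i})$. By Proposition~\ref{p:cofiber} we may replace each $B_{a_i}$ by the cone of $X_1\to X_{a_i}$. The smash product of these cones is the total cofiber of $\cX$.
\end{proof}

\begin{remark}
Regard $S^{\bC(1)\oplus\cdots\oplus\bC(d)}$ as the compactification of the space of all polynomials $1+b_1z+\cdots+b_dz^d$. The collapse map onto $P(d)/\partial P(d)$ has degree one and commutes with \eqref{e:ops}. So $\TC(T\sma\cX)$ is equivalent to the cube used in \cite{AGHL}, and the spectral sequences agree.
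\end{remark}

\begin{lemma}\label{l:torus}
Let $\vs\in\bN^n$ and $m=\gcd(\vs)$. There is an isomorphism of $p$-cyclotomic spaces, respecting the index $j$,
\[
\bigvee_{j\geq0}\cX_I(p^j\vs)\cong\bT^{n-1}_+\sma\bigvee_{j\geq0}U_j,
\qquad U_j= S^1(p^jm)_+\sma S^{\lambda_j}.
\]
Here $S^1$ and $\psi$ act as the identity on the torus $\bT^{n-1}$, each $\lambda_j$ is a complex representation of dimension $d_I(p^j\vs)$, and $\psi$ maps $U_j$ homeomorphically onto $U_{j+1}^{C_p}$.
\end{lemma}

\begin{proof}
Choose a matrix in $GL_n(\bZ)$ taking $\vs$ to $(m,0,\ldots,0)$. The automorphism of $(S^1)^n$ which it defines is an equivariant homeomorphism $\prod_iS^1(p^js_i)\cong S^1(p^jm)\times\bT^{n-1}$ for all $j$ at once. It commutes with $\psi$, which is the identity on these coordinates. Now use \eqref{e:sphere} and \eqref{e:fixed}.
\end{proof}

\section{Calculations for perfect fields}\label{s:fields}

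\begin{proposition}\label{p:ray}
Let $\vs$ be $p$-primitive, and let $U=\bigvee_jU_j$ be as in Lemma~\ref{l:torus}. For every integer $q$,
\[
\pi_{2q-1}\TC(T\sma U)\cong W_{h_q(I,\vs)}(k),\qquad\pi_{2q}\TC(T\sma U)=0.
\]
\end{proposition}

\begin{proof}
Put $d_j=\dim_\bC\lambda_j$ and $h=h_q(I,\vs)$. The $d_j$ are nondecreasing and tend to infinity, so $d_j<q$ exactly when $j<h$. Write
\[
H_j=\pi_{2q-1}(T\sma U_j)^{hS^1},\qquad\widehat H_j=\pi_{2q-1}(T\sma U_j)^{tS^1}.
\]

\emph{The canonical map.} For a complex representation $\lambda$, the Thom isomorphism over $BS^1$ is an equivalence $H\bZ\sma S^\lambda\simeq\Sigma^{2\dim_\bC\lambda}H\bZ$ of $H\bZ$-modules with $S^1$-action. Apply it to $\lambda_j$ and to the cofiber sequence $S^1(p^jm)_+\to S^0\to S^{\bC(p^jm)}$, and extend scalars to $T$. The Euler class of $\bC(p^jm)$ is $p^jmc$, so we get an equivariant fiber sequence
\[
T\sma U_j\longrightarrow\Sigma^{2d_j}T\xrightarrow{\ p^jmc\ }\Sigma^{2d_j+2}T .
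\]
Multiplication by $p^jmc$ is injective on both rings in (D). Hence $(T\sma U_j)^{hS^1}$ and $(T\sma U_j)^{tS^1}$ have no even homotopy, and $H_j$ and $\widehat H_j$ are the cokernels of $p^jmc$ from degree $2(q-d_j)$ to degree $2(q-d_j)-2$ in the respective rings. The integer $m$ is a unit in $W(k)$, and $\can$ identifies the two rings in degrees $\leq0$. We conclude that
\begin{equation}\label{e:can}
\widehat H_j\cong W(k)/p^j,\qquad\can\colon H_j\to\widehat H_j\text{ is bijective for }j\geq h.
\end{equation}

\emph{The Frobenius.} On the summand $U_j$, the map \eqref{e:frob} is
\[
T\sma U_j\xrightarrow{\varphi_T\sma1}T^{tC_p}\sma U_j\longrightarrow(T\sma U_{j+1}^{C_p})^{tC_p}\longrightarrow(T\sma U_{j+1})^{tC_p}.
\]
The second arrow is an equivalence because $U_j\cong U_{j+1}^{C_p}$ is a finite complex. So is the third, because $U_{j+1}$ is built from its fixed points by attaching finitely many free $C_p$-cells, on which the Tate construction vanishes. Nonequivariantly, $U_j$ is stably $S^{2d_j}\vee S^{2d_j+1}$. So by (D) the cofiber of the first arrow has homotopy only in degrees $\leq2d_j-1$. Homotopy fixed points preserve this bound. If $j<h$ then $2q-1\geq2d_j+1$, and therefore
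\begin{equation}\label{e:phi}
\varphi\colon H_j\to\widehat H_{j+1}\text{ is bijective for }j<h.
\end{equation}

\emph{Their difference.} By (C), the groups $\pi_{2q-1}$ and $\pi_{2q-2}$ of $\TC(T\sma U)$ are the kernel and cokernel of $\can-\varphi\colon\prod_jH_j\to\prod_j\widehat H_j$. Since $\widehat H_0=0$, a preimage of $(y_j)$ is a solution of the equations
\[
\can(\xi_j)-\varphi(\xi_{j-1})=y_j,\qquad j\geq1.
\]
Choose $\xi_h\in H_h$ arbitrarily. By \eqref{e:phi}, the equations with $j=h,\ldots,1$ have a unique solution $\xi_{h-1},\ldots,\xi_0$. By \eqref{e:can}, those with $j>h$ have a unique solution $\xi_{h+1},\xi_{h+2},\ldots$. So the cokernel is zero and the kernel is $H_h\cong W(k)/p^h=W_h(k)$.
\end{proof}

Stably, $\bT^{n-1}_+$ is a finite wedge of spheres, one for each monomial of $E$. Thus Lemma~\ref{l:torus} and Proposition~\ref{p:ray} give, for $p$-primitive $\vs$,
\begin{equation}\label{e:ray}
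\pi_*\TC\Big(T\sma\bigvee_{j\geq0}\cX_I(p^j\vs)\Big)\cong\Big(\bigoplus_q\Sigma^{2q-1}W_{h_q(I,\vs)}(k)\Big)\otimes E.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:ss}]
Filtering the total cofiber in Corollary~\ref{c:cube} by $|I|$ gives a spectral sequence
\[
E_1^{s,t}=\bigoplus_{|I|=s}\pi_t\TC(T\sma\cX_I)\Longrightarrow\widetilde K_{t+n-s}(A),
\qquad d_r\colon E_r^{s,t}\to E_r^{s+r,t+r-1}.
\]
It is concentrated in the columns $0\leq s\leq n$, so it converges and $d_r=0$ for $r>n$. Every vector in $\bN^n$ is uniquely of the form $p^j\vs$ with $\vs$ $p$-primitive. Summing \eqref{e:ray} over these $\vs$ and applying \eqref{e:ptypical} identifies the $E_1$-page. The order is given by Lemma~\ref{l:count}, since $\bW_S(k)=k^S$ as a set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tame}]
Let $X_a^\circ$ be the wedge of the $X_a(m)$ with $a\nmid m$. The map $v\colon X_1(m)\to X_a(am)$ has degree $a$ on the circle and is the identity on the sphere. Hence
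\begin{equation}\label{e:split}
(v,\mathrm{incl})\colon X_1\vee X_a^\circ\longrightarrow X_a\quad\text{is an isomorphism on $\bZ[1/a]$-homology.}
\end{equation}
If $p\nmid a$, then $\psi$ preserves $X_a^\circ$ and this is a map of $p$-cyclotomic spaces. So in Corollary~\ref{c:cube} we may replace $\cX$ by the smash product of the inclusions $X_1\to X_1\vee X_{a_i}^\circ$. Every edge of this cube is the inclusion of a wedge summand, which proves the claim about $d_1$. Its total cofiber is $\bigwedge_iX_{a_i}^\circ$, the wedge of the $\cX_{[n]}(\vs)$ with $a_i\nmid s_i$ for all $i$. By \eqref{e:ray}, $\widetilde K_*(A)$ is the tensor product of $E$ with the graded group which is zero in even degrees and is
\[
\bigoplus_{\substack{\vs\ p\text{-primitive}\\ a_i\nmid s_i\text{ for all }i}}W_{h_q([n],\vs)}(k)
\]
in degree $2q-1$. By Lemma~\ref{l:V} this is $\widehat K_{2q-1}(A)$. The lengths of the summands add up to the number of $\vs\in S_q([n])$ with $a_i\nmid s_i$ for all $i$, so Lemma~\ref{l:count} gives the order.
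\end{proof}

\section{Calculations for $\bZ$}\label{s:Z}

For the ranks we need only the $S^1$-spaces of \S\ref{s:K}, and can forget $\psi$.

\begin{proof}[Proof of Theorem~\ref{t:Z}]
For a nilpotent ideal $J$ of a ring $R$, Goodwillie \cite{Go} gives a natural isomorphism
\[
K_*(R,J)\otimes\bQ\cong\HC_{*-1}(R\otimes\bQ,J\otimes\bQ).
\]
Apply it to $J=(x_1,\ldots,x_n)\subset A$. The multi-relative groups are the common kernel of the commuting idempotents induced by $x_i\mapsto0$. The cyclic homology of $\bQ(\Pi)$ is the reduced rational Borel homology of $B^{cy}(\Pi)$ \cite[Theorem 7.2.3]{Lo}. So \eqref{e:bar}, Proposition~\ref{p:cofiber} and \eqref{e:split} give
\[
\widetilde K_*(A)\otimes\bQ\cong\widetilde H^{S^1}_{*-1}\Big(\bigwedge_iB_{a_i};\bQ\Big)
\cong\bigoplus_{a_i\nmid s_i\text{ for all }i}\widetilde H^{S^1}_{*-1}(\cX_{[n]}(\vs);\bQ).
\]
By Lemma~\ref{l:torus}, the based homotopy orbit space of $\cX_{[n]}(\vs)$ is $\bT^{n-1}_+\sma(S^{\lambda_0})_{hC_m}$, with $m=\gcd(\vs)$. The second factor has the rational homology of a sphere of dimension $2d_{[n]}(\vs)$. Thus a vector $\vs$ with $d_{[n]}(\vs)=j-1$ contributes $t^{2j-1}(1+t)^{n-1}$ to the Poincar\'e series, and Lemma~\ref{l:count} counts these vectors.
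\end{proof}

\end{document}
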